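# Sharp local Morrey–Sobolev inequalities under measure contraction, with optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristály, Mester and Mezei proved sharp Morrey–Sobolev inequalities on reversible Finsler manifolds with $\mathrm{Ric}_n\ge0$ and Euclidean volume growth. We show that the asymptotic volume ratio in their constant can be replaced by the volume ratio of a ball of finite radius, so that Euclidean volume growth is not needed. This holds on all $\mathsf{MCP}(0,N)$ spaces, where the isoperimetric inequality behind the known proofs is false, and on irreversible Finsler manifolds. We also prove stability estimates with optimal exponents. On Riemannian manifolds with $\mathrm{Ric}\ge0$ and Euclidean volume growth, the deficit controls the gradient distance to Talenti's profile with the optimal exponent $2p$. In $\mathbb R^n$ this answers a question of Das and Roy.

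## 1. Introduction

Throughout, $p>N>1$, $\omega_N=\pi^{N/2}/\Gamma(1+N/2)$, and
$$\alpha=\frac{p-N}{p-1},\qquad T=N^{-1/p}\,\omega_N^{-1/N}\,\alpha^{-(p-1)/p}.$$

### Previous results

Let $(M,F)$ be a complete reversible Finsler manifold of dimension $N=n$, with Busemann–Hausdorff measure $m$, $\mathrm{Ric}_n\ge0$, and asymptotic volume ratio $\theta>0$. Extending Talenti's Euclidean theorem [Ta], Kristály, Mester and Mezei [KMM] proved the sharp inequality
$$\|u\|_\infty\le T\,\theta^{-1/N}\,m(\operatorname{supp}u)^{\frac1N-\frac1p}\,\|F^*(du)\|_p .\tag{1.1}$$
They also proved its analogue with $\|u\|_1$ in place of the measure of the support. Their proof is by symmetrization, using the sharp isoperimetric inequality of [BK].

Symmetrization has since been extended. The Pólya–Szegő theorem of Nobili and Violo [NV] carries this proof to $\mathsf{CD}(0,N)$ spaces, and handles equality in the essentially non-branching case. Manini [Ma] and Kristály [Kr] provide the corresponding tools on irreversible Finsler manifolds, treating equality when the reversibility is finite. All of this needs $\theta>0$.

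Under the weaker condition $\mathsf{MCP}(0,N)$, Cavalletti and Manini [CMa] showed, for essentially non-branching spaces, that the sharp isoperimetric constant is smaller by the factor $N^{1-1/N}$. Symmetrization therefore loses that factor in (1.1).

For stability in $\mathbb R^n$, Cianchi [Ci] bounded the deficit in (1.1) from below by a power of the $L^\infty$ distance to the extremals. Das and Roy [DR, §2.1] state as an open problem whether the same holds, with any exponent, for the $L^p$ distance between gradients.

### Setting

For $K\le0$ put $w(r)=Ns_K(r)^{N-1}$ and $d\mu=w(r)\,dr$. Here $s_0(r)=r$, and $s_K(r)=c^{-1}\sinh(cr)$ with $c=\sqrt{-K/(N-1)}$ if $K<0$. Given a point $o$, write $\rho=d(o,\cdot)$ and $B_r(o)=\{\rho<r\}$.

A **$(K,N)$-space** $(X,d,m)$ will mean either of the following.

* **(F)** A connected, forward complete, possibly irreversible Finsler manifold with a smooth positive measure and $\mathrm{Ric}_N\ge K$.
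* **(M)** A complete separable geodesic space, not a point, with a fully supported measure that is finite on bounded sets, satisfying Ohta's condition $\mathsf{MCP}(K,N)$ [O1].

The condition $\mathsf{MCP}(K,N)$ says the following. For every $o$ and every Borel set $A$ with $0<m(A)<\infty$, there is a measure $\Pi$ on constant-speed minimizing geodesics $[0,1]\to X$ starting at $o$ such that
$$(e_1)_\#\Pi=m|_A,\qquad (e_t)_\#\Big(\frac{t\,w(t\rho\circ e_1)}{w(\rho\circ e_1)}\,\Pi\Big)\le m\quad(0<t\le1),\tag{1.2}$$
where $e_t$ is evaluation at time $t$. Such spaces are proper and $m$ has no atoms [O1]. They include the $\mathsf{CD}(K,N)$ spaces [Ra]. We make no non-branching assumption.

Consider pairs $(u,g)$, with $u$ continuous and $0\le g\in L^p(m)$ Borel, such that
$$|u|(\gamma(s))-|u|(\gamma(t))\le\int_s^t g(\gamma(r))\,dr\qquad(s<t)\tag{1.3}$$
along every unit-speed minimizing geodesic. We call $(u,g)$ **admissible** if $u$ is continuous and there are such pairs $(u_j,g_j)$ with $u_j\to u$ pointwise and $g_j\to g$ in $L^p$. Examples are:

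* an upper gradient $g\in L^p$ of a continuous function;
* $g=|\nabla u|$ for a Sobolev function on a Riemannian manifold;
* $g=F^*(du)$ for $u\in C_0^\infty$ on a reversible Finsler manifold;
* $g=F^*(-du)$ for $0\le u\in C_0^\infty$ on any Finsler manifold.

We always write $\Omega=\{u\ne0\}$. When $K=0$, the volume ratio
$$\theta_o(r)=\frac{m(B_r(o))}{\omega_Nr^N}$$
is nonincreasing in $r$. Its limit $\theta\ge0$ at infinity is independent of $o$.

### Results

**Theorem 1 (sharp local inequality).** *Let $(u,g)$ be admissible on a $(K,N)$-space, and let $o\in X$.*

*(a) For every $r>0$,*
$$|u(o)|^p\;m\big(B_r(o)\setminus\Omega\big)\le A_K(r)\int_{B_r(o)}g^p\,dm,$$
*where*
$$A_K(r)=\max_{0\le\ell\le r}\mu([\ell,r])\,\Lambda(\ell)^{p-1},\qquad \Lambda(\ell)=\int_0^\ell w^{-1/(p-1)}.$$
*For integer $N$ and every $r$, equality is attained nontrivially in the simply connected space form with $\mathrm{Ric}=K$.*

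*(b) If $K=0$ and $r>0$ satisfies $m(B_r(o))=\frac{p}{p-N}\,m(\Omega)$, then*
$$|u(o)|\le T\,\theta_o(r)^{-1/N}\,m(\Omega)^{\frac1N-\frac1p}\,\|g\|_p .\tag{1.4}$$

Such an $r$ exists whenever $m(X)=\infty$ and $0<m(\Omega)<\infty$. Since $\theta_o(r)\ge\theta$, inequality (1.4) implies (1.1). Moreover $\theta_o(r)>\theta$ unless $\theta_o$ is constant; see (2.2). So in the setting of [KMM], (1.4) is strictly stronger than (1.1) for every nonzero $u$ as soon as $\theta<1$. It also remains meaningful when $\theta=0$.

For the next result let $K=0$ and $q\ge0$, with the convention $t^0=\mathbf 1_{t>0}$. Let $\mathcal F$ be the set of nonincreasing, locally absolutely continuous $f:[0,\infty)\to[0,1]$ with $f(0)=1$. Put
$$G_q=\inf\Big(\int f^q\,d\mu\Big)^{1-\frac Np}\Big(\int|f'|^p\,d\mu\Big)^{\frac Np},$$
the infimum being over $f\in\mathcal F$ with both integrals finite.

**Theorem 2 (all $L^q$ bounds).** *We have $G_q>0$, and there is a probability measure $\nu$ on $(0,\infty)$, depending only on $N,p,q$, with the following property. Let $(u,g)$ be admissible on a $(0,N)$-space, with $|u(o)|=1$, $I=\int|u|^q\,dm<\infty$ and $\mathcal E=\int g^p\,dm>0$. Then*
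$$I^{1-\frac Np}\,\mathcal E^{\frac Np}\ \ge\ \omega_NG_q\int\theta_o(tr)\,d\nu(t)\ \ge\ \omega_NG_q\,\theta,\qquad\text{where } r^p=\frac{N\,I}{(p-N)\,\mathcal E}.\tag{1.5}$$
*On every $(0,N)$-space the constant $\omega_NG_q\theta$ is optimal. It can be attained only if $\theta_o$ is constant.*

The case $q=0$ shows that (1.1) is sharp on every $(0,N)$-space with $\theta>0$. The case $q=1$ strengthens the second theorem of [KMM].

Now suppose that $K=0$, $\theta>0$, $m(\Omega)<\infty$ and $u(o)=\max|u|>0$. When $d$ is symmetric, $|u|$ always attains its maximum; see §3. Define $R$, $U$ and the deficit $\delta$ by
$$\theta\omega_NR^N=m(\Omega),\qquad U=u(o)\big(1-(\rho/R)^\alpha\big)_+,\qquad 1+\delta=\Big(\frac{T\theta^{-1/N}m(\Omega)^{\frac1N-\frac1p}\|g\|_p}{u(o)}\Big)^p .$$
Below, $C$ and $c$ denote positive constants depending only on $N$ and $p$.

**Theorem 3 (stability).** *For every such admissible pair on a $(0,N)$-space:*

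*(a)* $\ \displaystyle\frac{\theta_o(R)}{\theta}-1\le\frac{N}{p-N}\,\delta$;

*(b)* $\ m\big(\Omega\,\triangle\,B_R(o)\big)\le C\,(\sqrt\delta+\delta)\,m(\Omega)$;

*(c)* $\ \displaystyle\int|u-U|^2\,dm\le C\,\delta\,u(o)^2\,m(\Omega)$.

*In particular, $\delta=0$ forces $\theta_o\equiv\theta$ and $u=U$. All three rates are optimal as $\delta\to0$.*

**Theorem 4 (gradient stability).** *Let $X$ be a complete Riemannian manifold of dimension $N=n\ge2$, with its volume measure, $\mathrm{Ric}\ge0$ and $\theta>0$. Let $u\in W^{1,p}_{\rm loc}$ be as above, with $g=|\nabla u|\in L^p$. Then*
$$\delta\ \ge\ c\,\theta^2\left(\frac{\|\nabla u-\nabla U\|_p}{\|\nabla u\|_p}\right)^{2p}.$$
*The exponent $2p$ cannot be lowered, even in $\mathbb R^n$ and even if $U$ is replaced by the nearest extremal.*

To my knowledge, the following are new:

* the finite-radius constants in (1.4) and (1.5), even on Riemannian manifolds;
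* the sharp constants and the rigidity under $\mathsf{MCP}(0,N)$;
* Theorems 3 and 4, the latter even in $\mathbb R^n$.

Applying Hölder's inequality along rays is the classical way to prove Morrey's inequality in $\mathbb R^n$. Polar disintegrations of essentially non-branching $\mathsf{MCP}$ spaces are known [CMo], and were used for uncertainty principles in [HX]. Our point is to decompose $m$ into pieces that all carry exactly the model density. The deficit then becomes an integral of nonnegative one-dimensional terms.

## 2. Decomposition of the measure

Fix $o$. Let $\Gamma$ be the set of curves $\gamma:[0,\infty)\to X$ from $o$ that are unit-speed minimizing geodesics up to a time $L=L(\gamma)\in(0,\infty]$ and constant afterwards. Give $\Gamma$ the topology of locally uniform convergence. Write $\Gamma_\infty=\{L=\infty\}$ for the rays and $\Gamma_{\rm fin}=\{L<\infty\}$ for the segments.

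**Lemma 5.** *On a $(K,N)$-space there is a $\sigma$-finite measure $\sigma$ on $\Gamma$ such that, for all Borel $f\ge0$,*
$$\int_Xf\,dm=\int_\Gamma\int_0^{L}f(\gamma(r))\,d\mu(r)\,d\sigma(\gamma).\tag{2.1}$$

*Proof. Case (F).* In geodesic polar coordinates $dm=\mathcal A(y,r)\,dr\,dy$, where $y$ is a unit vector at $o$ and $r$ is less than the cut time $r_y$. The Bishop comparison theorem says that $\mathcal A(y,r)/w(r)$ is nonincreasing in $r$ [O2]. For $\tau>0$ put
$$L(y,\tau)=\sup\{r<r_y:\mathcal A(y,r)>\tau w(r)\},\qquad \sup\emptyset=0.$$
Send each $(y,\tau)$ with $L(y,\tau)>0$ to the geodesic with initial velocity $y$, stopped at time $L(y,\tau)$. Let $\sigma$ be the image of $dy\,d\tau$. Then (2.1) is the layer-cake formula for $\mathcal A/w$.

*Case (M).* Put $W(r)=rw(r)$. For $j\in\mathbb N$, apply (1.2) with $A=\{0<\rho<j\}$ and $t=e^{-1/j}$. Disintegrate $\Pi=\int_A\Pi_x\,dm(x)$ over the endpoint, and define a Markov kernel by $P(x,\cdot)=(e_t)_\#\Pi_x$. This kernel multiplies $\rho$ by $t$.

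The measure $\tilde m=W(\rho)^{-1}m|_A$ is finite on each set $\{\rho\ge\varepsilon\}$, and (1.2) says that $\tilde mP\le\tilde m$. Put $\eta=\tilde m-\tilde mP\ge0$. Since $\tilde mP^i$ is concentrated on $\{\rho<t^ij\}$, telescoping gives
$$\tilde m=\sum_{i\ge0}\eta P^i.$$
(This is the Riesz decomposition of an excessive measure.)

Distribute $x_0$ according to $\eta$. Given $x_i$, choose a geodesic according to $\Pi_{x_i}$, let $x_{i+1}$ be its point at time $t$, and keep the piece from $x_{i+1}$ to $x_i$. This is well defined almost everywhere, because $\eta P^i\ll m$.

The $i$-th piece has length $\rho(x_i)-\rho(x_{i+1})$. The pieces therefore form a curve of length $\rho(x_0)$ from $o$ to $x_0$. It is an element $\gamma\in\Gamma$ with $\gamma(t^iL)=x_i$. Let $\sigma_j$ be $j$ times its distribution. Then
$$\int_Af\,dm=\int_\Gamma\frac1j\sum_{i\ge0}f\big(\gamma(e^{-i/j}L)\big)\,W(e^{-i/j}L)\,d\sigma_j.\tag{$*$}$$

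The function $L:\Gamma\to(0,\infty]$ is continuous, since $\rho(\gamma(r))=\min(r,L)$. The sets $\{L\ge\varepsilon\}$ are compact by Arzelà–Ascoli. If $L\ge\varepsilon$, at least $j$ of the numbers $e^{-i/j}L$ lie in $[\varepsilon/e,\varepsilon]$. Taking $f=W(\rho)^{-1}\mathbf 1_{\varepsilon/e\le\rho\le\varepsilon}$ in $(*)$ thus bounds $\sigma_j(L\ge\varepsilon)$ independently of $j$. So a subsequence converges vaguely to a Radon measure $\sigma$ on $\Gamma$.

Let $f\in C_c(X\setminus\{o\})$. The integrands in $(*)$ are Riemann sums of mesh $1/j$, in the variable $\log r$, for $\int_0^Lf\circ\gamma\,d\mu$. The curves are $1$-Lipschitz, so these sums converge uniformly on $\Gamma$ to this continuous function of $\gamma$. They also vanish outside a fixed set $\{L\ge\varepsilon\}$. Hence (2.1) holds for $f$. Neither side of (2.1) charges $\{o\}$, so it holds for all Borel $f\ge0$. ∎

If $K=0$, then $\mu([0,r])=r^N$, and (2.1) gives
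$$m(B_r(o))=\int_\Gamma\min(L,r)^N d\sigma,\qquad \omega_N\theta_o(r)=\sigma(\Gamma_\infty)+\int_{\Gamma_{\rm fin}}\min(L/r,1)^Nd\sigma.\tag{2.2}$$
Thus $\theta_o$ is continuous, $\sigma(\Gamma_\infty)=\omega_N\theta$, and $\sigma(\Gamma)=\omega_N\theta_o(0^+)$. If $\theta_o(r)=\theta$ for one $r$, then $\sigma(\Gamma_{\rm fin})=0$ and $\theta_o$ is constant.

Since $p>N$, the quantity $\Lambda(\ell)$ is finite, and Hölder's inequality gives
$$\Big(\int_0^\ell|f|\,dr\Big)^p\le\Lambda(\ell)^{p-1}\int_0^\ell|f|^p\,d\mu.\tag{2.3}$$
Suppose $g_j\to g$ in $L^p(m)$. By (2.1), a subsequence converges in $L^p(\mu)$ along $\sigma$-a.e. curve. By (2.3), it then converges in $L^1(dr)$ on bounded intervals. Hence **every admissible pair satisfies (1.3) along $\sigma$-a.e. $\gamma$.** From now on we ignore $\sigma$-null sets of curves.

## 3. Proof of Theorem 1

(a) Fix $\gamma$ and put $L'=\min(L,r)$. We claim that
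$$|u(o)|^p\,\mu\{t<L':u(\gamma(t))=0\}\le A_K(r)\int_0^{L'}g(\gamma)^p\,d\mu .$$
This is trivial if $u\circ\gamma$ has no zero in $[0,L')$. Otherwise let $\ell$ be its first zero. The set on the left lies in $[\ell,r]$, and (1.3) and (2.3) give
$$|u(o)|^p\le\Lambda(\ell)^{p-1}\int_0^\ell g(\gamma)^p\,d\mu.$$
This proves the claim. Integrating it with respect to $\sigma$ proves (a). In the space form, equality holds for $u=(\Lambda(\ell)-\Lambda(\rho))_+$, where $\ell$ attains the maximum defining $A_K(r)$.

(b) For $K=0$ we have $\Lambda(\ell)^{p-1}=\ell^{p-N}/(N\alpha^{p-1})$. The maximum is attained at $\ell^N=(1-N/p)r^N$, so
$$A_0(r)=\frac{r^p}{p\,\alpha^{p-1}}\Big(\frac{p-N}{p}\Big)^{\frac pN-1}.$$
By the choice of $r$,
$$m(B_r(o)\setminus\Omega)\ge\frac N{p-N}\,m(\Omega),\qquad r^N=\frac{p\,m(\Omega)}{(p-N)\,\omega_N\theta_o(r)}.$$
Substituting into (a) gives
$$|u(o)|^p\le N^{-1}\alpha^{1-p}\big(\omega_N\theta_o(r)\big)^{-p/N}m(\Omega)^{\frac pN-1}\|g\|_p^p,$$
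which is (1.4). ∎

Suppose that $d$ is symmetric, $\theta>0$ and $0<m(\Omega)<\infty$. Fix $r$ with $\theta\omega_Nr^N\ge2m(\Omega)$. Then (a) gives $|u(x)|^pm(\Omega)\le A_0(r)\int_{B_r(x)}g^p\,dm$ for every $x$. So $u\to0$ at infinity, and $|u|$ attains its maximum.

## 4. Proof of Theorem 2

**A concave one-dimensional cost.** For $v\in[0,\infty]$ put
$$J(v)=\inf_{f\in\mathcal F}\Big\{\int_0^\infty|f'|^p\,d\mu+\int_0^{v}f(z^{1/N})^q\,dz\Big\}.$$
Each $f$ is nonincreasing, so $J$ is an infimum of nondecreasing concave functions. Also $0\le J(v)\le v$ and $J(\infty)<\infty$. By (2.3), if $\int|f'|^pd\mu$ is small then $f\ge\frac12$ on $[0,1]$. Hence $J(\infty)>0$.

We check that $J(v)\to J(\infty)$ as $v\to\infty$. Let $f$ be within $\varepsilon\le1$ of the infimum defining $J(v)$, and put $\tau=f(v^{1/N})$. Then $\tau^qv\le J(\infty)+1$, so $\tau\to0$ as $v\to\infty$. The function $(f-\tau)_+/(1-\tau)$ lies in $\mathcal F$, is at most $f$, and vanishes beyond $v^{1/N}$. Hence $J(\infty)\le(1-\tau)^{-p}(J(v)+\varepsilon)$, as required.

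By these properties there is a finite measure $\zeta$ on $(0,\infty)$, namely the image of $-J''$ under $v\mapsto v^{1/N}$, such that
$$J(v)=\int\min(v,t^N)\,d\zeta(t)\qquad(0\le v\le\infty).$$
Let $\nu$ be the probability measure $t^N\zeta/J(\infty)$.

**The inequality.** Along a curve $\gamma$ put
$$f(r)=\Big(1-\int_0^{\min(r,L)}g(\gamma(s))\,ds\Big)_+.$$
Then $f\in\mathcal F$ and $|f'|\le g(\gamma)\mathbf 1_{[0,L)}$. By (1.3), $f\le|u|\circ\gamma$ on $[0,L)$. Therefore
$$\int_0^L(g^p+|u|^q)\circ\gamma\,d\mu\ge J(L^N).$$
Integrating and using (2.2), we get $I+\mathcal E\ge\int m(B_t(o))\,d\zeta(t)$. Apply this to the $(0,N)$-space $(X,d/r,m)$ and the pair $(u,rg)$:
$$r^{-N}I+r^{p-N}\mathcal E\ge\omega_NJ(\infty)\int\theta_o(tr)\,d\nu(t)\qquad(r>0).$$

The left side is minimal at the value of $r$ in (1.5). There it equals $c_0I^{1-N/p}\mathcal E^{N/p}$, where $c_0=\min_{r>0}(r^{-N}+r^{p-N})$. The same minimization over the dilates $f(r\,\cdot)$ shows that $J(\infty)=c_0G_q$. This proves (1.5) and $G_q>0$.

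If the last constant in (1.5) is attained, then $\theta_o=\theta$ at some radius. So $\theta_o$ is constant.

**Optimality.** The infimum $G_q$ is unchanged if $f$ is required to be $C^1$ with compact support. To see this, first replace $f$ by $\int_r^\infty\min(-f',j)\mathbf 1_{[0,j]}$, and then mollify by averaging small left translates. Both operations decrease $f$, and in the limit they preserve $f(0)$ and $\int|f'|^pd\mu$. Finally renormalize the value at $0$.

For such an $f$, the pair $u=f(\rho/s)$, $g=s^{-1}|f'|(\rho/s)$ is admissible for every $s>0$. For bounded $\phi$ with compact support, (2.1) and dominated convergence give
$$s^{-N}\int\phi(\rho/s)\,dm=\int_\Gamma\int_0^{L/s}\phi\,d\mu\,d\sigma\longrightarrow\omega_N\theta\int\phi\,d\mu\qquad(s\to\infty).$$
Taking $\phi=f^q$ and $\phi=|f'|^p$ proves optimality.

For $q=0$, (2.3) gives $G_0=(N\alpha^{p-1})^{N/p}$, attained by $(1-r^\alpha)_+$. This corresponds to the constant in (1.1). ∎

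## 5. Proof of the estimates in Theorem 3

Multiply $u$, $d$ and $m$ by constants so that $u(o)=R=m(\Omega)=1$. Then
$$\sigma(\Gamma_\infty)=1,\qquad\int g^p\,dm=N\alpha^{p-1}(1+\delta).$$
Put $a=(p-N)/N$ and $k=N/\alpha>1$, so that $ak=p-1$.

Along each curve we use the variable $s=r^\alpha$, in which $U=(1-s)_+$. Define
$$h(s)=\frac{g(\gamma(r))}{\alpha r^{\alpha-1}},\qquad E(\gamma)=\int_0^{L^\alpha}h^p\,ds,\qquad v(\gamma)=\mu\{r<L:\gamma(r)\in\Omega\}.$$
Since $(\alpha-1)p=\alpha-N$, we have $g^p\,d\mu=N\alpha^{p-1}h^p\,ds$. Thus $\int E\,d\sigma=1+\delta$ and $\int v\,d\sigma=1$. Setting
$$D=E+av-(1+a)\mathbf 1_{\Gamma_\infty},$$
we obtain
$$\int_\Gamma D\,d\sigma=\delta.\tag{5.1}$$

For $t>1$ and $x\ge0$ let $\Phi_t(x)=x^t-1-t(x-1)$. This is bounded below by a positive multiple of $\min(|x-1|^2,|x-1|)$. For $t\in\{p,k\}$ it follows that
$$|x-1|\le C\big(\sqrt{\Phi_t(x)}+\Phi_t(x)\big).\tag{5.2}$$

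Suppose that $u\circ\gamma$ has a zero in $(0,L)$. Let $\ell$ be the first one, and put $S=\ell^\alpha$. Expanding $\Phi_p$ and $\Phi_k$ gives the identity
$$E+av-(1+a)=\int_0^S\Phi_p(h)\,ds+p\Big(\int_0^Sh\,ds-1\Big)+\int_S^{L^\alpha}h^p\,ds+a\Phi_k(S)+a(v-\ell^N).\tag{5.3}$$
All five terms on the right are nonnegative, the second by (1.3).

*Rays.* Almost every ray has $v<\infty$, so $u$ vanishes somewhere on it and $D$ is given by (5.3). In particular $D\ge0$, and
$$|S-1|\le C(\sqrt D+D)\quad\text{on }\Gamma_\infty.\tag{5.4}$$

*Segments.* If $u\circ\gamma$ has no zero in $(0,L)$, then $v=L^N$. Otherwise $D\ge1+a$ by (5.3). In both cases
$$D=E+av\ge a\min(L,1)^N\quad\text{on }\Gamma_{\rm fin}.\tag{5.5}$$

Since $D\ge0$ everywhere, (5.1), (5.4) and Cauchy–Schwarz give
$$\int_{\Gamma_\infty}|S-1|\,d\sigma\le C(\sqrt\delta+\delta).\tag{5.6}$$

**(a)** By (2.2), (5.5) and (5.1),
$$m(B_1(o))-1=\int_{\Gamma_{\rm fin}}\min(L,1)^Nd\sigma\le\delta/a.$$

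**(b)** We have
$$m(\Omega\cap B_1(o))\ge\int_{\Gamma_\infty}\min(S,1)^k\,d\sigma\ge1-k\int_{\Gamma_\infty}|S-1|\,d\sigma.$$
Now use $m(\Omega\triangle B_1(o))=1+m(B_1(o))-2m(\Omega\cap B_1(o))$, together with (a) and (5.6).

**(c)** By (5.1) it suffices to prove that $Q:=\int_0^L|u-U|^2\circ\gamma\,d\mu\le CD$ on each curve. Since $|u|\le1$, we always have
$$Q\le2v+2\min(L,1)^N.$$
For segments, (5.5) finishes the proof.

By (5.4), we can fix $D_0=D_0(N,p)\in(0,1]$ so that $S\le2$ on rays with $D\le D_0$. On rays with $D>D_0$, the bound above suffices, because $av\le D+1+a$.

Now take a ray with $D\le D_0$, and put $y(s)=u(\gamma(s^{1/\alpha}))$. By (5.2), (5.3), (5.4) and Cauchy–Schwarz,
$$|S-1|+\int_0^S|h-1|\,ds\le C\sqrt D.$$
For $s\le S$ we have $y(s)\ge0$, and (1.3) gives
$$1-\int_0^sh\le y(s)\le\int_s^Sh.$$
Hence $|y(s)-(1-s)_+|\le C\sqrt D$ there. This part of the ray has $\mu$-measure $S^k\le2^k$, so it contributes at most $CD$ to $Q$. The rest of the ray contributes at most $2(v-\ell^N)+2(1-S)_+^2\le CD$. ∎

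## 6. Proof of the estimate in Theorem 4

We keep the normalization and notation of §5, except that $\theta$ denotes the asymptotic volume ratio of the original Riemannian volume. Small balls are asymptotically Euclidean, so (2.2) gives $\sigma(\Gamma)=1/\theta$. Note that $p>2$.

**Step 1: reduction to a bound on segments.** Along $\gamma$ put $\xi=-\nabla u/(\alpha r^{\alpha-1})$, so that $|\xi|=h$. The unit tangent $\dot\gamma$ equals $\nabla\rho$ on $(0,L)$. Therefore
$$\int|\nabla u-\nabla U|^p\,dm=n\alpha^{p-1}\int_\Gamma\int_0^{L^\alpha}|\xi-\mathbf 1_{s<1}\dot\gamma|^p\,ds\,d\sigma .\tag{6.1}$$

Approximate $u$ by smooth functions and argue as at the end of §2. This shows that the chain rule holds along almost every curve. On rays we therefore have $\int_0^S\langle\xi,\dot\gamma\rangle\,ds=1$.

For $p\ge2$ and a unit vector $z$ we have the standard inequality [Li]
$$|\xi|^p\ge1+p\langle\xi-z,z\rangle+c|\xi-z|^p.$$
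It gives, on rays,
$$c\int_0^S|\xi-\dot\gamma|^p\,ds\le\int_0^Sh^p\,ds-p+(p-1)S\le D,$$
because the middle expression is the sum of the first two terms on the right of (5.3). Also $\int_S^\infty h^p\,ds\le D$.

So the inner integral in (6.1) is at most $C(D+|S-1|)$ on rays. On segments it is at most $C(D+\min(L,1)^\alpha)$, since $E\le D$ there. By (5.1) and (5.6),
$$\int|\nabla u-\nabla U|^p\,dm\le C(\sqrt\delta+\delta+\beta),\qquad\beta:=\int_{\Gamma_{\rm fin}}\min(L,1)^\alpha\,d\sigma.\tag{6.2}$$
In $\mathbb R^n$ we have $\beta=0$. In general we show that $\beta\le C\delta/\theta$.

**Step 2: level sets.** Put $V(t)=m(|u|\ge t)$ and $b=V(|u|)^{1/n}$. The function $b$ is positive a.e. on $\Omega$.

In our normalization, the isoperimetric inequality of [Br, BK] reads $\operatorname{Per}(A)\ge n\,m(A)^{1-1/n}$ for bounded sets $A$ of finite perimeter. The sets $\{|u|>t\}$, $t>0$, are bounded by §3. The coarea formula therefore gives
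$$\int_{\{0<|u|<t\}}g\,b^{1-n}\,dm\ge nt\qquad(0<t\le1).\tag{6.3}$$

Let $u^*$ be the decreasing rearrangement of $|u|$ on $(0,1)$. Then $V(u^*(z))\ge z$, and $u^*(z)<t$ implies $z\ge V(t)$. Integrating $z^{\alpha/n-1}$, we obtain
$$\int_\Omega b^{\alpha-n}\,dm\le\frac n\alpha,\qquad\int_{\{0<|u|<t\}}b^{\alpha-n}\,dm\le\frac n\alpha\big(1-V(t)^{\alpha/n}\big).\tag{6.4}$$

Apply Hölder's inequality in (6.3), using $(1-n)\frac p{p-1}=\alpha-n$ and (6.4). This gives
$$t^{p/(p-1)}\le(1+\delta)^{1/(p-1)}\big(1-V(t)^{\alpha/n}\big).$$
Since $p>2$, the left side is at least $t^2\ge1-2(1-t)$, and the right side is at most $1+\delta-V(t)^{\alpha/n}$. Hence
$$b^\alpha\le2(1-|u|)+\delta\quad\text{on }\Omega.\tag{6.5}$$

Put $H=g/(\alpha b^{\alpha-1})$. By (6.3) and (6.4),
$$\int_\Omega\Phi_p(H)\,b^{\alpha-n}dm=\int_\Omega\Big(\frac{g^p}{\alpha^p}+(p-1)b^{\alpha-n}-\frac p\alpha\,g\,b^{1-n}\Big)dm\le\frac n\alpha\big[(1+\delta)+(p-1)-p\big]=\frac{n\delta}\alpha.$$

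Let $m'\le m$ be the part of $m$ coming from $\Gamma_{\rm fin}$ in (2.1). Since $E\le D$ on segments,
$$\int_\Omega H^pb^{\alpha-n}\,dm'=\alpha^{-p}\int_\Omega g^p\,dm'\le\frac{n\delta}\alpha.$$
Add the last two estimates and use $\Phi_p(H)+H^p\ge c$. We get
$$\int_\Omega b^{\alpha-n}\,dm'\le C\delta.\tag{6.6}$$

**Step 3: the bound on $\beta$.** Put $\lambda=\min(L,1)$, and divide the segments into three classes.

* Segments with $\lambda^\alpha\le\delta$ contribute at most $\delta\,\sigma(\Gamma)=\delta/\theta$ to $\beta$.
* Segments with $\lambda^\alpha\le E$ contribute at most $\delta$.
* On each remaining segment, $E<\lambda^\alpha$ and $\delta<\lambda^\alpha$.

On a segment of the third class, for $r\le\lambda$,
$$1-|u|(\gamma(r))\le\int_0^{\lambda^\alpha}h\,ds\le E^{1/p}\lambda^{\alpha(p-1)/p}<\lambda^\alpha\le1.$$
So $\gamma([0,\lambda])\subset\Omega$, and $b^\alpha\le3\lambda^\alpha$ there by (6.5). It follows that $\int_0^\lambda b(\gamma)^{\alpha-n}\,d\mu\ge c\lambda^\alpha$. By (6.6), the third class contributes at most $C\delta$.

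Hence $\beta\le C\delta/\theta$. Since $\theta\le1$, (6.2) gives
$$\frac{\|\nabla u-\nabla U\|_p^p}{\|\nabla u\|_p^p}\le C\,\frac{\sqrt\delta+\delta/\theta}{1+\delta}\le\frac{C\sqrt\delta}{\theta}.$$
Squaring finishes the proof. ∎

## 7. Optimality of the exponents

**Theorem 3(a).** Take $X=[0,\infty)$ and $dm=N(r+\varepsilon\min(r,2))^{N-1}dr$. This is a $\mathsf{CD}(0,N)$ space, because the $(N-1)$-th root of the density is concave. Here $\omega_N\theta=1$. For $o=0$, $u=(1-r^\alpha)_+$ and small $\varepsilon>0$,
$$\theta_o(R)/\theta=(1+\varepsilon)^{N-1},\qquad1+\delta=(1+\varepsilon)^{(N-1)p/N}.$$
Both sides of (a) are thus of order $\varepsilon$.

**Theorem 3(b) and (c).** In $\mathbb R^n$ let
$$A_\varepsilon=\operatorname{diag}(e^\varepsilon,e^{-\varepsilon},1,\dots,1),\qquad u_\varepsilon(x)=(1-|A_\varepsilon x|^\alpha)_+.$$
Then $U=u_0$, and $1+\delta$ is the mean of $|A_\varepsilon z|^p$ over the unit sphere. This is a smooth even function of $\varepsilon$, so $\delta=O(\varepsilon^2)$. Differentiating $u_\varepsilon$ in $\varepsilon$ on $\{\frac14<|x|<\frac12\}$ gives $\|u_\varepsilon-u_0\|_2\ge c\varepsilon$. So (c) is optimal.

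The ellipsoid $\Omega_\varepsilon=\{u_\varepsilon>0\}$ satisfies
$$|\Omega_\varepsilon\triangle B|\ge c\varepsilon\quad\text{for every ball }B.\tag{7.1}$$
Indeed, by central symmetry and Brunn–Minkowski, the centred ball has the largest intersection with $\Omega_\varepsilon$ among balls of a given radius. For centred balls, (7.1) holds because the radial function of $\Omega_\varepsilon$ is $1-\varepsilon(z_1^2-z_2^2)+O(\varepsilon^2)$. So (b) is optimal.

**Theorem 4.** Let $Z_\varepsilon$ be any extremals, that is, multiples of translates and dilates of $u_0$, with $\|\nabla u_\varepsilon-\nabla Z_\varepsilon\|_p\to0$. Then $\nabla Z_\varepsilon\to\nabla u_0$ in $L^p$.

The radii of the balls $B^\varepsilon=\{Z_\varepsilon\ne0\}$ stay bounded. Otherwise, along a subsequence, the energy of $Z_\varepsilon$ on each bounded set would tend to zero. By scaling, $\inf_{B^\varepsilon}|\nabla Z_\varepsilon|^p$ is a fixed positive multiple of $\|\nabla Z_\varepsilon\|_p^p/|B^\varepsilon|$. So it stays bounded away from zero, as does $\inf_{\Omega_\varepsilon}|\nabla u_\varepsilon|$.

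On $\Omega_\varepsilon\triangle B^\varepsilon$, exactly one of the two gradients vanishes almost everywhere. By (7.1),
$$\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\|\nabla u_\varepsilon-\nabla Z_\varepsilon\|_p^p>0.$$
Since $\delta=O(\varepsilon^2)$, no exponent smaller than $2p$ is possible. ∎

## References

[BK] Z. M. Balogh, A. Kristály, *Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature*, Math. Ann. 385 (2023).

[Br] S. Brendle, *Sobolev inequalities in manifolds with nonnegative curvature*, Comm. Pure Appl. Math. 76 (2023).

[Ci] A. Cianchi, *Sharp Morrey–Sobolev inequalities and the distance from extremals*, Trans. Amer. Math. Soc. 360 (2008), 4335–4347.

[CMa] F. Cavalletti, D. Manini, *Isoperimetric inequality in noncompact MCP spaces*, arXiv:2110.07528.

[CMo] F. Cavalletti, A. Mondino, *New formulas for the Laplacian of distance functions and applications*, Anal. PDE 13 (2020).

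[DR] U. Das, S. Roy, *Gradient stability of the Morrey and Hardy inequalities*, arXiv:2611.27450.

[HX] B.-X. Han, Z. Xu, *Sharp uncertainty principles on metric measure spaces*, arXiv:2309.00847.

[KMM] A. Kristály, Á. Mester, I. I. Mezei, *Sharp Morrey–Sobolev inequalities and eigenvalue problems on Riemannian-Finsler manifolds with nonnegative Ricci curvature*, Commun. Contemp. Math. 25 (2023).

[Kr] A. Kristály, *Finsler–Sobolev inequalities: optimality & rigidity*, arXiv:2611.28624.

[Li] P. Lindqvist, *On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$*, Proc. Amer. Math. Soc. 109 (1990).

[Ma] D. Manini, *Isoperimetric inequality for Finsler manifolds with non-negative Ricci curvature*, arXiv:2212.05130.

[NV] F. Nobili, I. Y. Violo, *Fine Pólya–Szegő rearrangement inequalities in metric spaces and applications*, arXiv:2409.14182.

[O1] S. Ohta, *On the measure contraction property of metric measure spaces*, Comment. Math. Helv. 82 (2007), 805–828.

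[O2] S. Ohta, *Finsler interpolation inequalities*, Calc. Var. Partial Differential Equations 36 (2009), 211–249.

[Ra] T. Rajala, *Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm*, J. Funct. Anal. 263 (2012).

[Ta] G. Talenti, *Inequalities in rearrangement invariant function spaces*, in Nonlinear Analysis, Function Spaces and Applications, Vol. 5, Prague (1994), 177–230.
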